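\documentclass[a4paper]{amsart}
\usepackage[a4paper,width=16cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[A short proof of Sobolev-type regularity]{A short proof of
Sobolev-type regularity for degenerate and singular Neumann problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Felli and Siclari on second order
Sobolev regularity for elliptic equations with the weight $t^{1-2s}$ and a
Sobolev potential in the Neumann condition. The equation is tested once, on
the whole half-ball, with no smallness condition, covering argument or
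interior regularity theory. The resulting estimate is explicit in the norm of
the potential.
\end{abstract}

\maketitle

\section{Introduction}

For $s\in(0,1)$ we consider the problem
\begin{equation}\label{problem}
\begin{cases}
-\dive(t^{1-2s}A\nabla U)+t^{1-2s}c=0 &\text{in }B_R^+,\\
\lim_{t\to0^+}t^{1-2s}A\nabla U\cdot\nu=hU+g &\text{on }B_R',
\end{cases}
\end{equation}
where $B_R^+$ is a half-ball in $\{(x,t):x\in\R^N,\ t>0\}$, $B_R'$ is the flat
part of its boundary, and $\nu=(0,\dots,0,-1)$.

The regularity theory for equations with such weights goes back to
\cite{FKS}, and problem \eqref{problem} is linked to the fractional Laplacian
by the extension of \cite{CS}. H\"older and Schauder estimates can be found in
\cite{CabreSire,JLX,STV}, and weighted $L^p$ estimates in \cite{DP,MNS}. As for
square integrability of second derivatives, the case $h=g=0$ appears in
\cite[Lemma 7.1]{STV}, and Caccioppoli inequalities for tangential derivatives,
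with $A=\mathrm{Id}$ and $h=0$, are proved in \cite{FMMS}. Felli and Siclari
\cite[Theorem 2.1]{FS} treated a Lipschitz matrix $A$ and Sobolev data $h,g$.
They showed that $\nabla_xU$ is in $H^1$ with weight $t^{1-2s}$ and that
$t^{1-2s}\partial_tU$ is in $H^1$ with weight $t^{2s-1}$, and they deduced a
Pohozaev-type identity.

The purpose of this note is to simplify the proof of their regularity theorem.
The obstacle is the boundary term $\int hv^2$, where $v$ is a difference
quotient of the solution. In \cite{FS} (we refer to the arXiv version) this
term is estimated with the critical trace exponent, so it can be absorbed only
on a ball where the norm of $h$ is small. That proof first derives an equation
for a cut-off of $U$, using a special cut-off function and a limit in the
divergence theorem. It then estimates difference quotients on a small
half-ball, covers the flat boundary by such half-balls, and treats the
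remaining region by classical $H^2$ theory.

Our observation is that the potential can be absorbed whatever its size. It
suffices to apply the same trace inequality, \emph{with $s/2$ in place of $s$},
to $e^{-t/\delta}v$. This function has the same trace as $v$, and the spare
power of $t$ in the weight produces a small factor $\delta^s$. One test
function then gives the estimate on all of $B_r^+$, for any $r<R$. The
auxiliary equation, the small balls, the covering and the interior theory are
no longer needed. We also see directly that the constant depends on $h$ only
through its norm, a point which requires a further argument if the radii are
chosen, as in \cite{FS}, by absolute continuity of the integral.

As in \cite{FS}, the underlying method is that of Nirenberg's difference
quotients \cite{Nirenberg}. Our test function is the textbook one
\cite[Section 6.3]{Evans}, and the absorption of a subcritical potential is a
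familiar principle from G\aa rding-type inequalities. The trace inequality is
also known, see e.g.\ \cite[Lemma 2.6]{FF}. It is quoted in \cite{FS}; here we
prove it in a few lines, so that no fractional Sobolev space enters the
argument.

\section{Statement of the main result}

Let $s\in(0,1)$ and let $N>2s$ be an integer. We write $z=(x,t)\in\R^N\times\R$,
$\partial_i=\partial/\partial x_i$, and
\[
B_r^+=\{z:|z|<r,\ t>0\},\qquad B_r'=\{x\in\R^N:|x|<r\}.
\]
For $|a|<1$, let $H^1(B_r^+,t^a)$ be the space of functions which belong to
$L^2(B_r^+,t^a)=L^2(B_r^+,t^a\,dz)$ together with their weak gradient. The set
$C^\infty(\overline{B_r^+})$ is dense in it \cite[Section 11]{Kufner}. By the
Cauchy--Schwarz inequality this space embeds in $W^{1,1}(B_r^+)$, so the
classical trace maps it continuously into $L^1(B_r')$. In integrals and norms
over $B_r'$, a function stands for its trace.

Fix $R>0$. The hypotheses are those of \cite{FS}:
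\begin{gather}
A\in W^{1,\infty}(B_R^+,\R^{(N+1)\times(N+1)}),\qquad
A(z)y\cdot y\ge\lambda_1|y|^2\quad(z\in B_R^+,\ y\in\R^{N+1}),\label{hyp-A}\\
A=\begin{pmatrix}B&0\\0&\alpha\end{pmatrix}
\quad\text{with $B$ a symmetric $N\times N$ matrix},\label{hyp-block}\\
c\in L^2(B_R^+,t^{1-2s}),\qquad g\in W^{1,\frac{2N}{N+2s}}(B_R'),\qquad
h\in W^{1,\frac N{2s}}(B_R'),\label{hyp-data}
\end{gather}
where $\lambda_1>0$.

Let $\V$ be the space of functions in $H^1(B_R^+,t^{1-2s})$ which vanish outside
$B_\rho^+$ for some $\rho<R$; we extend them by zero to $\{t>0\}$. Multiplying
smooth approximations by a cut-off function shows that
$C_c^\infty(B_R^+\cup B_R')$ is dense in $\V$. We call
$U\in H^1(B_R^+,t^{1-2s})$ a \emph{weak solution} of \eqref{problem} if
\begin{equation}\label{weak}
\int_{B_R^+}t^{1-2s}\big(A\nabla U\cdot\nabla\phi+c\phi\big)\,dz
=\int_{B_R'}(g+hU)\phi\,dx\qquad\text{for all }\phi\in\V.
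\end{equation}
The last integral converges by H\"older's inequality and Lemma \ref{l:trace}
below, applied to $\phi$ and to a cut-off of $U$. All elements of $\V$ are test
functions in \cite{FS}, so the weak solutions considered there satisfy
\eqref{weak}.

The following is \cite[Theorem 2.1]{FS}, with the dependence on $h$ made
explicit.

\begin{theorem}\label{t:main}
Assume \eqref{hyp-A}--\eqref{hyp-data}, let $U$ be a weak solution of
\eqref{problem}, and set
\[
M=\norm{U}_{H^1(B_R^+,t^{1-2s})}+\norm{c}_{L^2(B_R^+,t^{1-2s})}
+\norm{g}_{W^{1,\frac{2N}{N+2s}}(B_R')},\qquad
H=1+\norm{h}_{W^{1,\frac N{2s}}(B_R')}.
\]
Then, for every $r\in(0,R)$, we have $\nabla_xU\in H^1(B_r^+,t^{1-2s})$,
$t^{1-2s}\partial_tU\in H^1(B_r^+,t^{2s-1})$, and
\begin{equation}\label{estimate}
\norm{\nabla_xU}_{H^1(B_r^+,t^{1-2s})}
+\norm{t^{1-2s}\partial_tU}_{H^1(B_r^+,t^{2s-1})}\le CH^{1/s}M,
\end{equation}
where $C$ depends only on $N$, $s$, $r$, $R$, $\lambda_1$ and
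$\norm{A}_{W^{1,\infty}(B_R^+)}$.
\end{theorem}

\section{Preliminaries: difference quotients and trace inequalities}

From now on $\norm{\cdot}$ is the norm of $L^2(B_R^+,t^{1-2s})$ and $|\cdot|_p$
is the norm of $L^p(B_R')$.

For a fixed $i\in\{1,\dots,N\}$ and $k\ne0$, let $f^k=f(\cdot+ke_i)$ and
$D_kf=(f^k-f)/k$. The operator $D_k$ commutes with gradients and traces, and
$D_k(f_1f_2)=f_1^kD_kf_2+(D_kf_1)f_2$. Since the weight does not depend on $x$,
the adjoint of $D_k$ is $-D_{-k}$, both for $t^{1-2s}dz$ and for $dx$. For the
same reason, the formula $D_kf=\int_0^1\partial_if(\cdot+\tau ke_i)\,d\tau$ and
Minkowski's inequality give the usual bounds
\begin{equation}\label{dq}
\norm{D_kf}_{L^2(B_\rho^+,t^{1-2s})}\le
\norm{\partial_if}_{L^2(B_{\rho+|k|}^+,t^{1-2s})},\qquad
\norm{D_kf}_{L^p(B_\rho')}\le\norm{\partial_if}_{L^p(B_{\rho+|k|}')}
\end{equation}
for $f\in H^1(B_{\rho+|k|}^+,t^{1-2s})$ and $f\in W^{1,p}(B_{\rho+|k|}')$
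respectively.

Next comes the Sobolev trace inequality. The device of splitting an integral at
a radius chosen pointwise is due to Hedberg \cite{Hedberg}; it is also the idea
of Brezis's elementary proof of the fractional Sobolev inequality.

\begin{lemma}\label{l:trace}
Let $0<\sigma\le s$ and $2^*_\sigma=\frac{2N}{N-2\sigma}$. For all $v\in\V$,
\[
|v|_{2^*_\sigma}^2\le C(N,\sigma)\int_{B_R^+}t^{1-2\sigma}|\nabla v|^2\,dz.
\]
\end{lemma}

\begin{proof}
Since $t^{1-2\sigma}\le R^{2(s-\sigma)}t^{1-2s}$ in $B_R^+$, by density and
Fatou's lemma we may take $v\in C_c^\infty(B_R^+\cup B_R')$, $v\not\equiv0$. Let
$E>0$ be the integral on the right, and put
\[
m(x,t)=\bigg(\int_{(0,1)^N}|\nabla v(x+ty,t)|^2\,dy\bigg)^{1/2},\qquad
G(x)=\int_0^\infty t^{1-2\sigma}m(x,t)^2\,dt.
\]
Fubini's theorem gives $\int_{\R^N}G\,dx=E$, and the substitution $\xi=x+ty$
gives $\int_0^\infty t^{N+1-2\sigma}m(x,t)^2\,dt\le E$ for every $x$. We average
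the identity $v(x,0)=-\int_0^\infty\frac d{dt}v(x+ty,t)\,dt$ over $y\in(0,1)^N$,
and use the Cauchy--Schwarz inequality on $(0,\ell)$ and on $(\ell,\infty)$:
\[
v(x,0)^2\le(N+1)\bigg(\int_0^\infty m(x,t)\,dt\bigg)^2
\le C\big(\ell^{2\sigma}G(x)+\ell^{2\sigma-N}E\big)\qquad\text{for all }\ell>0.
\]
Choosing $\ell^N=E/G(x)$, or letting $\ell\to\infty$ if $G(x)=0$, we find
$|v(x,0)|^{2^*_\sigma}\le CE^{\frac{2\sigma}{N-2\sigma}}G(x)$. Integration in $x$
completes the proof.
\end{proof}

The following consequence is what removes the smallness condition on $h$.

\begin{lemma}\label{l:small}
For all $v\in\V$ and $\delta>0$,
\[
|v|_{\frac{2N}{N-s}}^2\le
C(N,s)\,\delta^s\big(\norm{\nabla v}^2+\delta^{-2}\norm{v}^2\big).
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{l:trace} with $\sigma=s/2$ to $e^{-t/\delta}v$. This function
has the same trace as $v$ and, since $t^se^{-2t/\delta}\le\delta^s$,
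\[
t^{1-s}|\nabla(e^{-t/\delta}v)|^2\le
2\delta^s\,t^{1-2s}\big(|\nabla v|^2+\delta^{-2}v^2\big).\qedhere
\]
\end{proof}

\section{Regularity from one test function: proof of Theorem \ref{t:main}}

\begin{proof}[Proof of Theorem \ref{t:main}]
All constants below depend only on the quantities listed after
\eqref{estimate}.

\smallskip
\emph{Tangential derivatives.} Let $\rho=(r+R)/2$ and fix
$\eta\in C_c^\infty(\{|z|<\rho\})$ with $0\le\eta\le1$ and $\eta=1$ on $B_r^+$.
For $i\le N$ and $0<|k|<R-\rho$, set
\[
w=D_kU,\qquad v=\eta w,\qquad \psi=\eta v,\qquad X=\norm{\nabla v}<\infty.
\]
Then
\begin{equation}\label{gradients}
\eta\nabla w=\nabla v-w\nabla\eta,\qquad
\nabla\psi=\eta(\nabla v+w\nabla\eta),
\end{equation}
and \eqref{dq} gives
\begin{equation}\label{lower}
\norm{v}+\norm{w\nabla\eta}\le CM,\qquad
\norm{D_{-k}\psi}\le\norm{\nabla\psi}\le X+CM.
\end{equation}
Taking $\phi=-D_{-k}\psi\in\V$ in \eqref{weak}, we obtain
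\begin{equation}\label{identity}
\begin{split}
\int_{B_\rho^+}t^{1-2s}A^k\nabla w\cdot\nabla\psi\,dz
={}&\int_{B_R^+}t^{1-2s}c\,D_{-k}\psi\,dz
-\int_{B_\rho^+}t^{1-2s}(D_kA)\nabla U\cdot\nabla\psi\,dz\\
&+\int_{B_\rho'}\big(\eta D_kg+\eta U\,D_kh\big)v\,dx
+\int_{B_\rho'}h^kv^2\,dx.
\end{split}
\end{equation}
By \eqref{gradients},
$A^k\nabla w\cdot\nabla\psi=A^k(\nabla v-w\nabla\eta)\cdot(\nabla v+w\nabla\eta)$.
Hence, by \eqref{hyp-A} and \eqref{lower}, the left-hand side of
\eqref{identity} is at least $\lambda_1X^2-CM(X+M)$. The first two terms on the
right are at most $CM(X+M)$, by \eqref{lower} and the bound $|D_kA|\le C$. By
H\"older's inequality, \eqref{dq} and Lemma \ref{l:trace} with $\sigma=s$, the
third term is at most
\[
\Big(|\partial_ig|_{\frac{2N}{N+2s}}
+|\partial_ih|_{\frac N{2s}}\,|\eta U|_{2^*_s}\Big)|v|_{2^*_s}\le CHMX.
\]
For the last term we use the classical embedding
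$W^{1,\frac N{2s}}(B_R')\subset L^{\frac Ns}(B_R')$, which holds because
$\frac{2s}N-\frac sN<\frac1N$. Together with Lemma \ref{l:small} and
\eqref{lower}, it gives
\[
\int_{B_\rho'}h^kv^2\,dx\le|h|_{\frac Ns}\,|v|^2_{\frac{2N}{N-s}}
\le C_1H\delta^s\big(X^2+\delta^{-2}M^2\big)\qquad\text{for all }\delta>0.
\]
We choose $\delta$ so that $C_1H\delta^s=\lambda_1/2$. Then \eqref{identity}
yields
\[
\tfrac12\lambda_1X^2\le C\big(HMX+H^{2/s}M^2\big),
\]
and so $X\le CH^{1/s}M$, since $1\le H\le H^{1/s}$.

On $B_r^+$ we have $\nabla v=D_k\nabla U$, which tends to $\partial_i\nabla U$ in
the sense of distributions as $k\to0$. By weak compactness in
$L^2(B_r^+,t^{1-2s})$, the limit belongs to this space and
\begin{equation}\label{tangential}
\norm{\partial_i\nabla U}_{L^2(B_r^+,t^{1-2s})}\le CH^{1/s}M,\qquad i=1,\dots,N.
\end{equation}
This proves the assertions on $\nabla_xU$.

\smallskip
\emph{The normal derivative.} Let $F=A\nabla U$. By \eqref{hyp-A} and
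\eqref{tangential}, the fields $F,\partial_1F,\dots,\partial_NF$ have norm at
most $CH^{1/s}M$ in $L^2(B_r^+,t^{1-2s})$. The distributional derivatives of
$W=t^{1-2s}F_{N+1}$ in $B_r^+$ are
\[
\partial_iW=t^{1-2s}\partial_iF_{N+1},\qquad
\partial_tW=t^{1-2s}\Big(c-\sum_{j=1}^N\partial_jF_j\Big),
\]
the second formula being the equation itself. Multiplication by $t^{1-2s}$ is an
isometry from $L^2(B_r^+,t^{1-2s})$ onto $L^2(B_r^+,t^{2s-1})$. Therefore
\begin{equation}\label{flux}
W\in H^1(B_r^+,t^{2s-1}),\qquad\norm{W}_{H^1(B_r^+,t^{2s-1})}\le CH^{1/s}M.
\end{equation}
Finally, $t^{1-2s}\partial_tU=W/\alpha$ by \eqref{hyp-block}, and
$\norm{1/\alpha}_{W^{1,\infty}(B_R^+)}\le C$ because $\alpha\ge\lambda_1$. Thus
\eqref{flux} also holds with $t^{1-2s}\partial_tU$ in place of $W$.
\end{proof}

\begin{remark}
Assumption \eqref{hyp-block} was used only to pass from $W$ to
$t^{1-2s}\partial_tU$. Hence \eqref{tangential}, and the estimate \eqref{flux}
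for the conormal derivative, hold for every Lipschitz uniformly elliptic
matrix, symmetric or not. The conclusion on $t^{1-2s}\partial_tU$ can fail in
this generality when $s\ne\frac12$. Indeed, let
$A=\mathrm{Id}+\frac12(e_1\otimes e_{N+1}+e_{N+1}\otimes e_1)$ and $U=2x_1-t$.
Then $A\nabla U=\frac32e_1$, so $U$ is a weak solution with $c=g=h=0$, whereas
$t^{1-2s}\partial_tU=-t^{1-2s}\notin H^1(B_r^+,t^{2s-1})$.
\end{remark}

\end{document}
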